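\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}

\def\qed{\nopagebreak\mbox{\ }\hfill\rule{2mm}{2mm}\medskip}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\CC{{\cal C}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf The McMillan theorem for general C$^*$-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The McMillan theorem is proved for every ergodic C$^*$-dynamical system over an amenable group which has a mean generator and finite entropy. No commutativity or traciality is assumed. The mean generator hypothesis is shown to be indispensable even for asymptotically abelian systems with locality, which answers a question of Neshveyev and St{\o}rmer.
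\end{abstract}

\section{Introduction}

The McMillan theorem \cite{M} gives entropy a concrete meaning. If $T$ is an ergodic transformation of entropy $h$ and $\xi$ is a finite generator, then for large $n$ most of the space is covered by atoms of $\vee_{i=0}^{n-1}T^{-i}\xi$ of measure $e^{-n(h+o(1))}$. Neshveyev and St{\o}rmer \cite[Theorem 2.1]{NS} proved a non-commutative version, in which the atoms become minimal projections of finite dimensional algebras $N_n=\vee_{i=0}^{n-1}\alpha^i(N)$ and $h$ becomes the dynamical entropy of $\alpha$. Besides ergodicity and finite entropy they make three assumptions: the system is asymptotically abelian with locality, the state is a trace, and $N$ is a mean generator \cite{GS}. They left open whether the third is automatic, and what the optimal assumptions are. Later Bjelakovi\'c, Kr\"uger, Siegmund-Schultze and Szko{\l}a \cite{BKSS} treated ergodic states of quantum spin lattices, and Ogata \cite{O} treated AF-systems whose distant local algebras are independent with respect to a suitable reference trace. These two theorems concern the mean entropy rather than the dynamical entropy, and like \cite{NS} they require distant observables to commute.

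We show that the first two assumptions can be dropped and that the third cannot. Section~\ref{s2} deals with an arbitrary ergodic state and an arbitrary countably infinite amenable group. One half of the McMillan estimate turns out to hold for every generator, and the other half holds for every mean generator. If the ranks of the algebras grow at most exponentially, the mean generator condition is also necessary. The proof follows the plan of McMillan's, a martingale theorem followed by the mean ergodic theorem. We apply it to the stationary couplings of Sauvageot and Thouvenot \cite{ST}, using the random orderings of Kieffer \cite{K}.

In Section~\ref{s3} we construct asymptotically abelian systems with locality from random walks in random scenery. In the simplest one, built on the $T,T^{-1}$ transformation \cite{Ka}, the entropy is $\log 2$ while every minimal projection of $N_n$ has trace $2^{-2n-3}$. A second example shows that the theorem is not saved by replacing the entropy with another constant. A third shows that almost everywhere convergence can fail even for a mean generator.

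\section{The McMillan Theorem}\label{s2}

Let $G$ be a countably infinite amenable group with unit $1$. Fix finite sets $F_n\subset G$ with $|F_ng\triangle F_n|/|F_n|\to0$ for all $g$, and write $\Av_g$ for the average over $g\in F_n$. Let $\alpha$ be an action of $G$ on a unital C$^*$-algebra $A$ and $\varphi$ an invariant state. We call $\varphi$ ergodic if it is extremal among the invariant states. All subalgebras contain the unit.

Given a state on a finite dimensional C$^*$-algebra $M$, let $\rho_M$ be its density with respect to the trace $\Tr$ which is $1$ on minimal projections. The information operator is $I(M)=-\log\rho_M$, defined as $0$ on the kernel of $\rho_M$. Its expectation is the von Neumann entropy $S(M)$. Given a finite set $Y$, a state on $\CC\otimes C(Y)$ and a finite dimensional $C\subset\CC$, put $S(Y|C)=S(C\otimes C(Y))-S(C)$. If $\gamma\colon D\to\CC$ is a unital completely positive (u.c.p.) map with $D$ finite dimensional, $S(Y|\gamma)$ is the same quantity for the state pulled back to $D\otimes C(Y)$. For $F\subset G$ we write $Y_F=C(Y^F)$ and $Y_g=Y_{\{g\}}$.

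In this notation the entropy of Connes, Narnhofer and Thirring \cite{CNT} is $h_\varphi(\alpha)=\sup_\gamma h(\gamma)$, where $\gamma\colon D\to A$ is as above and
\begin{equation}\label{cnt}
h(\gamma)=\lim_n\frac1{|F_n|}\sup_{Y,\mu}\Big\{S_\mu(Y_{F_n})-\sum_{g\in F_n}S_\mu(Y_g|\alpha_g\circ\gamma)\Big\}.
\end{equation}
Here $Y$ runs over finite sets and $\mu$ over the states on $A\otimes Y_{F_n}$ extending $\varphi$. The limit exists by the Ornstein--Weiss lemma \cite{OW}.

We call a sequence $\{M_n\}_n$ of finite dimensional subalgebras of $A$ \emph{generating} if for every positive $a\in A$
$$
\Av_g\ \inf_{0\le c\in M_n}\varphi\big((\alpha_g(a)-c)^2\big)^{1/2}\to0,
$$
and a \emph{mean generator} if in addition $S(M_n)/|F_n|\to h_\varphi(\alpha)$. The main example is $M_n=N_{F_n}$, where the algebras $N_F=\vee_{g\in F}\alpha_g(N)$, $F$ finite, are finite dimensional with dense union. This sequence is generating because, for each finite $K$, most $g\in F_n$ satisfy $gK\subset F_n$. If $A$ is a von Neumann algebra and $\varphi$ is normal, weak density is enough by Kaplansky's theorem.

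\begin{theorem}\label{main}
Let $\varphi$ be ergodic, $\{M_n\}_n$ a generating sequence and $h=h_\varphi(\alpha)$.

{\rm(i)} If $c<h$ and $q_n$ is the spectral projection of $\rho_{M_n}$ for $[e^{-c|F_n|},\infty)$, then $\varphi(q_n)\to0$.

{\rm(ii)} If $h<\infty$ and $\{M_n\}_n$ is a mean generator, then
$$
\varphi\Big(\Big|\frac{I(M_n)}{|F_n|}-h\Big|\Big)\to0 .
$$
In particular, for every $\eps>0$ there are spectral projections $z_n$ of $\rho_{M_n}$ such that $\varphi(z_n)\to0$ and
\begin{equation}\label{aep}
e^{-|F_n|(h+\eps)}<\varphi(e)<e^{-|F_n|(h-\eps)}
\end{equation}
for all minimal projections $e\le1-z_n$ of $M_n$.

{\rm(iii)} Conversely, if $h<\infty$, $\log\rank M_n=O(|F_n|)$ and such projections $z_n$ exist for every $\eps>0$, then $\{M_n\}_n$ is a mean generator.
\end{theorem}

For a trace the projections $z_n$ are central. If moreover $G=\Z$ and $A$ is an AF-algebra, then $h$ is the Connes--St{\o}rmer entropy $H(\alpha)$, see \cite{CS,CNT}. So part (ii) contains \cite[Theorem 2.1]{NS}.

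\medskip

We begin with a martingale theorem for conditional information. It is a vector form of the martingale convergence of relative entropy \cite{A}, and the minimization problem in its proof is the one behind Kosaki's formula \cite{Ko}.

\begin{lemma}\label{mart}
Let $\CC$ be a unital C$^*$-algebra, $Z$ a finite set, and $\lambda$ a state on $\CC\otimes C(Z)$ given by a vector $\xi$ in a representation on a Hilbert space $\cal H$. For finite dimensional $C\subset\CC$ put
$$
v(C)=\big(I(C\otimes C(Z))-I(C)\big)\xi .
$$

{\rm(i)} $\|v(C)\|\le\pi|Z|^{1/2}$.

{\rm(ii)} Let $C_{n,g}\subset\CC$, $g\in F_n$, be finite dimensional subalgebras such that $\Av_g\dist(c,C_{n,g})\to0$ for all $c\in\CC$, the distance being taken in the seminorm $\lambda(c^*c+cc^*)^{1/2}$. Then there is $v\in\cal H$ with $\Av_g\|v(C_{n,g})-v\|\to0$.

{\rm(iii)} Under the same assumption, $\lim_n\Av_gS(Z|C_{n,g})\le S(Z|\gamma)$ for every u.c.p.\ map $\gamma$ from a finite dimensional C$^*$-algebra into $\CC$.
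\end{lemma}

\noindent{\it Proof.} (i) Define a positive functional by $\sigma(\sum_zc_z\otimes1_z)=\sum_z\lambda(c_z)$. Let $r$ and $s$ be the densities of $\lambda$ and $\sigma$ on $B=C\otimes C(Z)$. Then $s=\rho_C\otimes1\ge r$. Identify $B\xi$ with $Br^{1/2}$ in the Hilbert--Schmidt norm, and on this space put $\Delta y=syr^{-1}$, with inverses taken on supports. Then $\Delta\ge0$, $\xi\perp\ker\Delta$, $v(C)=(\log\Delta)\xi$, and
$$
\|\Delta^{1/2}\xi\|^2\le\Tr s=|Z|,\qquad
\|\Delta^{-1/2}\xi\|^2=\Tr(r^{1/2}s^{-1}r^{1/2}r)\le1 .
$$
For $x>0$ we have
$$
\log x=\int_0^\infty\Big(\frac1{1+t}-\frac1{t+x}\Big)dt,\qquad
\Big|\frac1{1+t}-\frac1{t+x}\Big|\le\frac{x^{1/2}+x^{-1/2}}{2\sqrt t\,(1+t)} .
$$
So with $w_C(t)=(t+\Delta)^{-1}\xi$,
\begin{equation}\label{int}
v(C)=\int_0^\infty\Big(\frac{\xi}{1+t}-w_C(t)\Big)dt,\qquad
\Big\|\frac{\xi}{1+t}-w_C(t)\Big\|\le\frac{|Z|^{1/2}}{\sqrt t\,(1+t)} .
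\end{equation}
This gives (i).

(ii) Fix $t>0$ and put
$$
Q_t(b)=t\lambda\big((1-b)^*(1-b)\big)+\sigma(bb^*),\qquad b\in\CC\otimes C(Z).
$$
For $b\in B$ we have $\sigma(bb^*)\ge\la\Delta b\xi,b\xi\ra$. Equality is attained on replacing $b$ by $b\supp r$, which does not change $b\xi$. Hence any minimizer $b$ of $Q_t$ on $B$ satisfies $b\xi=tw_C(t)$, and the minimum is
\begin{equation}\label{min}
m_C(t)=t-t^2\la w_C(t),\xi\ra .
\end{equation}

Let ${\cal H}'$ be the Hilbert space obtained from $\CC\otimes C(Z)$ with the seminorm $\sigma(bb^*)^{1/2}$. Put $\iota(b)=(\sqrt t\,b\xi,b)\in{\cal H}\oplus{\cal H}'$ and $\zeta=(\sqrt t\,\xi,0)$, so that $Q_t(b)=\|\zeta-\iota(b)\|^2$. Let $E$ be the projection onto the closure of the range of $\iota$, and $E_{n,g}\le E$ the projection onto $\iota(C_{n,g}\otimes C(Z))$. By assumption $\Av_g\|(1-E_{n,g})\iota(b)\|\to0$ for every $b$. It follows that $\Av_g\|E_{n,g}\zeta-E\zeta\|\to0$. The first component of $E_{n,g}\zeta$ is $t^{3/2}w_{C_{n,g}}(t)$, so there is a vector $w(t)$ with $\Av_g\|w_{C_{n,g}}(t)-w(t)\|\to0$. Now (ii) follows from \eqref{int} by dominated convergence.

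(iii) We have also shown that $\Av_gm_{C_{n,g}}(t)\to\inf Q_t$. By \eqref{int} and \eqref{min},
$$
S(Z|C)=\la v(C),\xi\ra=\int_0^\infty\Big(\frac{m_C(t)}{t^2}-\frac1{t(1+t)}\Big)dt .
$$
Thus the limit in (iii) is this integral with $\inf Q_t$ in place of $m_C(t)$. Similarly $S(Z|\gamma)$ is this integral with the minimum $m_\gamma(t)$ defined by the pulled back state. The Schwarz inequality for $\gamma\otimes{\rm id}$ gives $\inf Q_t\le m_\gamma(t)$.
\qed

Let $Z$ be a finite set, and let $\beta_g$ be the automorphism of $A\otimes Z_G$ which acts as $\alpha_g$ on $A$ and moves the coordinate $k$ to $gk$. A \emph{stationary coupling} is a $\beta$-invariant state $\lambda$ extending $\varphi$. Let $\xi$ be its cyclic vector and $U_g$ the unitaries implementing $\beta_g$. For the rest of the section $\{M_n\}_n$ is a generating sequence, and
$$
J_n=I(M_n)+I(Z_{F_n})-I(M_n\otimes Z_{F_n}).
$$
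Thus $\lambda(J_n)$ is the mutual information of $M_n$ and $Z_{F_n}$.

\begin{proposition}\label{erg}
For every stationary coupling the vectors $J_n\xi/|F_n|$ converge in norm to a $U$-invariant vector $\theta$. In particular the limit $i(\lambda)=\lim_n\lambda(J_n)/|F_n|=\la\theta,\xi\ra$ exists.
\end{proposition}

\noindent{\it Proof.} Order $G$ by independent random variables $u_g$ uniform on $[0,1]$, and put $P_g=\{k:u_k<u_g\}$. Each set $g^{-1}P_g$ has the distribution of $P=P_1$. Adding the coordinates in $F_n$ one at a time in this order, we get
$$
I(M_n\otimes Z_{F_n})-I(M_n)=\sum_{g\in F_n}\big(I(M_n\otimes Z_{P_g\cap F_n}\otimes Z_g)-I(M_n\otimes Z_{P_g\cap F_n})\big).
$$
Apply both sides to $\xi$ and take the expectation over the ordering. By invariance of $\lambda$,
$$
\frac1{|F_n|}\big(I(M_n\otimes Z_{F_n})-I(M_n)\big)\xi=\Av_gU_g\,\E\,v(C^P_{n,g}),
$$
where $C^P_{n,g}=\alpha_g^{-1}(M_n)\otimes Z_{P\cap g^{-1}F_n}$ and $v$ is formed with the coordinate $Z_1$.

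For fixed $P$ these algebras satisfy the assumption of Lemma~\ref{mart}(ii) with $\CC=A\otimes Z_P$. Indeed, it suffices to test it on elements $a\otimes f$ with $a\ge0$ and $f$ depending on finitely many coordinates, and for these it follows from the generating and F{\o}lner properties. Let $v_P$ be the limit vector. It is measurable in $P$, being the limit of $\Av_gv(C^P_{n,g})$. By Lemma~\ref{mart}(i) and bounded convergence,
$$
\big\|\Av_gU_g\,\E\,v(C^P_{n,g})-\Av_gU_g\,\E\,v_P\big\|\le\E\Av_g\|v(C^P_{n,g})-v_P\|\to0 .
$$
By the mean ergodic theorem $\Av_gU_g\E v_P$ converges to an invariant vector. The same argument with $\C$ in place of $A$ and $M_n$ applies to $I(Z_{F_n})\xi/|F_n|$. Subtracting, we get the result.
\qed

The next lemma is essentially due to Sauvageot and Thouvenot \cite{ST} for $G=\Z$. The reduction of the alphabet in its proof goes back to \cite{CNT}.

\begin{lemma}\label{coup}
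For every $c<h_\varphi(\alpha)$ there is a stationary coupling with $i(\lambda)>c$.
\end{lemma}

\noindent{\it Proof.} Choose $\gamma\colon D\to A$ and $\eps>0$ with $h(\gamma)-3\eps>c$. The expression in braces in \eqref{cnt} equals
$$
\sum_{g\in F_n}\Big(S(\varphi\circ\gamma)-\sum_yp_g(y)S(\varphi_{g,y})\Big)-\Big(\sum_{g\in F_n}S_\mu(Y_g)-S_\mu(Y_{F_n})\Big),
$$
where $p_g$ is the law of the coordinate $g$, and $\varphi_{g,y}$ is the pull back under $\alpha_g\circ\gamma$ of $\mu$ conditioned on this coordinate being $y$. Partition the state space of $D$ into finitely many convex cells on which $S$ varies by less than $\eps$. At each $g$, merge the letters $y$ for which $\varphi_{g,y}$ lies in the same cell. The first sum changes by at most $\eps|F_n|$. The last bracket is a relative entropy, so it does not increase. Hence there are one finite set $Y$ and, for all large $n$, states $\mu_n$ on $A\otimes Y_{F_n}$ extending $\varphi$ with
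\begin{equation}\label{opt}
\frac1{|F_n|}S_{\mu_n}(Y_{F_n})-\Av_gS_{\mu_n}(Y_g|\alpha_g\circ\gamma)\ge h(\gamma)-2\eps .
\end{equation}

Next partition the state space of $D\otimes C(Y)$ into convex cells, indexed by a finite set $L$, on which $S(Y|D)$ varies by less than $\eps$. Label $g\in F_n$ by the cell containing the pull back of $\mu_n|_{A\otimes Y_g}$ under $(\alpha_g\circ\gamma)\otimes{\rm id}$. Put $Z=Y\times L$. Extend $\mu_n$ to $A\otimes Z_G$ by letting the $L$-coordinates in $F_n$ equal these labels and all coordinates outside $F_n$ be constant. Put $\lambda_n=\Av_g\mu_n\circ\beta_g$. Any weak$^*$ cluster point $\lambda$ of $\{\lambda_n\}_n$ is a stationary coupling.

Conditioning $\lambda_n$ on the coordinate $L_1$ gives an average of states whose pull backs lie in one cell. So for $\gamma'=\gamma\otimes{\rm id}\colon D\otimes L_1\to A\otimes L_1$,
$$
S_{\lambda_n}(Y_1|\gamma')\le\Av_gS_{\mu_n}(Y_g|\alpha_g\circ\gamma)+\eps .
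$$
Let $K\subset G$ be finite and nonempty. All but $o(|F_n|)$ points of $F_n$ lie in $|K|$ of the sets $gK$, $g\in F_n$. Concavity of conditional entropy and Shearer's inequality \cite{CGFS} therefore give
$$
S_{\lambda_n}(Y_K|L_K)\ge\Av_gS_{\mu_n}(Y_{gK})\ge\frac{|K|}{|F_n|}S_{\mu_n}(Y_{F_n})-o(1).
$$
Combining these estimates with \eqref{opt} and passing to the cluster point, we obtain
\begin{equation}\label{lim}
\frac1{|K|}S_\lambda(Y_K|L_K)-S_\lambda(Y_1|\gamma')\ge h(\gamma)-3\eps\quad\hbox{for all }K .
\end{equation}
Finally, by strong subadditivity \cite{LR},
\begin{align*}
\lambda(J_n)&\ge S_\lambda(Y_{F_n}|L_{F_n})-S_\lambda(Y_{F_n}|M_n\otimes L_{F_n})\\
&\ge S_\lambda(Y_{F_n}|L_{F_n})-\sum_{g\in F_n}S_\lambda(Y_1|\alpha_g^{-1}(M_n)\otimes L_1).
\end{align*}
Divide by $|F_n|$, and use Lemma~\ref{mart}(iii) with $\CC=A\otimes L_1$ together with \eqref{lim} for $K=F_n$. This gives $i(\lambda)\ge h(\gamma)-3\eps>c$.
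\qed

The vector $\theta$ need not a priori be a multiple of $\xi$, since the coupling is not assumed ergodic and $A$ is not assumed asymptotically abelian. The following lemma gets around this.

\begin{lemma}\label{test}
Suppose $\varphi$ is ergodic and $q_n\in M_n$ are projections commuting with $\rho_{M_n}$. Then for every stationary coupling and every $U$-invariant vector $\theta$,
$$
\la\theta,q_n\xi\ra-\varphi(q_n)\la\theta,\xi\ra\to0 .
$$
\end{lemma}

\noindent{\it Proof.} The vectors $\zeta_n=\Av_gU_g^*q_n\xi$ lie in $A\xi$, and $\la\theta,\zeta_n\ra=\la\theta,q_n\xi\ra$. Passing to a subsequence, we may assume that $\varphi(q_n)\to\delta$ and $\zeta_n\to\zeta$ weakly. It suffices to show that $\zeta=\delta\xi$. The functional
$$
\psi(a)=\la a\xi,\zeta\ra=\lim_n\Av_g\varphi(q_n\alpha_g(a)),\qquad a\in A,
$$
is invariant by the F{\o}lner property. For positive $c\in M_n$ we have $0\le\varphi(q_nc)\le\varphi(c)$, because $q_n$ commutes with $\rho_{M_n}$. The generating property and the Cauchy--Schwarz inequality then give $0\le\psi\le\varphi$. By extremality $\psi=\delta\varphi$. As $\zeta\in\overline{A\xi}$, this means $\zeta=\delta\xi$.
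\qed

\noindent{\it Proof of Theorem~\ref{main}.} (i) By Lemma~\ref{coup} choose a stationary coupling with $i(\lambda)>c$. For $x\in Z^{F_n}$ let $r_x\in M_n$ be the density of $\lambda(\,\cdot\otimes1_x)$, and put $p_x=\Tr r_x$. Since $r_x\le p_x1$, we have $-r_x\log r_x\ge-r_x\log p_x$. Therefore
$$
\lambda\big(q_nI(M_n\otimes Z_{F_n})\big)=\sum_x\Tr\big(q_n(-r_x\log r_x)\big)\ge\sum_x\Tr\big(q_n(-r_x\log p_x)\big)=\lambda\big(q_nI(Z_{F_n})\big).
$$
In other words, $\lambda(q_nJ_n)\le\varphi(q_nI(M_n))$. By the definition of $q_n$, Proposition~\ref{erg} and Lemma~\ref{test},
$$
c\,\varphi(q_n)\ge\frac{\varphi(q_nI(M_n))}{|F_n|}\ge\frac{\la J_n\xi,q_n\xi\ra}{|F_n|}=i(\lambda)\varphi(q_n)+o(1).
$$
Hence $\varphi(q_n)\to0$.

(ii) Put $f_n=I(M_n)/|F_n|\ge0$. For $c<h$ we have $\varphi((h-f_n)_+)\le h-c+h\varphi(q_n)$. So $\varphi((h-f_n)_+)\to0$ by (i), and
$$
\varphi(|f_n-h|)=\varphi(f_n)-h+2\varphi((h-f_n)_+)\to0 .
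$$
Let $1-z_n$ be the spectral projection of $\rho_{M_n}$ for the interval in \eqref{aep}. Then $\varphi(z_n)\to0$, and \eqref{aep} holds because $\varphi(e)=\Tr(\rho_{M_n}e)$.

(iii) On $1-z_n$ the operator $f_n$ differs from $h$ by at most $\eps$. By concavity of $-t\log t$,
$$
0\le\varphi(z_nI(M_n))\le\varphi(z_n)\log\rank M_n+1=o(|F_n|).
$$
Thus $\limsup_n|\varphi(f_n)-h|\le\eps$ for every $\eps$.
\qed

\begin{remarks}\rm
(i) Part (i) of the theorem is a strong converse for data compression: if $p_n\in M_n$ are projections with $\Tr p_n\le e^{c'|F_n|}$ and $c'<h$, then $\varphi(p_n)\to0$. Indeed, for $c'<c<h$ we have $\varphi(p_n)\le\varphi(q_n)+e^{(c'-c)|F_n|}$.

(ii) The argument for part (iii) is that of \cite[Remarks 2.7]{NS}. The equivalence of the McMillan property with the mean generator property was checked there for binary shifts by direct computation. We now see that it holds for all ergodic systems of finite entropy with at most exponential growth of rank.

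(iii) Theorem~\ref{main} does not contain the results of \cite{BKSS,O}, which do not assume that the mean entropy equals the dynamical entropy. Theorem~\ref{ex}(ii) below shows that those results do not extend to all asymptotically abelian systems with locality.
\end{remarks}

\section{Mean Generators}\label{s3}

From now on $G=\Z$, $F_n=\{0,\dots,n-1\}$, and the state is a trace $\tau$. As in \cite{NS}, a system is asymptotically abelian with locality if it has a dense invariant $*$-subalgebra $\cal A$ in which any two elements $a,b$ generate a finite dimensional algebra and satisfy $[\alpha^j(a),b]=0$ for large $|j|$. A local generator is a finite dimensional subalgebra $N\subset\cal A$ whose translates generate $A$. The operators $I(N_n)$ are central in the increasing algebras $N_n$. They therefore commute and may be viewed as random variables on one probability space.

\begin{theorem}\label{ex}
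For each of the following properties there is an asymptotically abelian system with locality $(A,\tau,\alpha)$ with a local generator $N$ which has that property, and for which $\tau$ is an ergodic trace, $\pi_\tau(A)''$ is a factor, $H(\alpha)=\log2$ and $\log\rank N_n=O(n)$.

{\rm(i)} Every minimal projection of $N_n$ has trace $2^{-2n-3}$. Thus $N$ is not a mean generator, and the conclusion of the McMillan theorem fails.

{\rm(ii)} Along one subsequence $I(N_n)/n\to\log2$ in probability. Along another it converges in distribution to the law with mass $\frac12$ at each of the points $\log2$ and $\log2+\frac12\log3$.

{\rm(iii)} $N$ is a mean generator, but $\limsup_nI(N_n)/n\ge\log2+\frac13$ almost surely.
\end{theorem}

We shall use \cite[Proposition 2.2(i)]{NS}. It says that if a local generator $N$ commutes with $\alpha^j(N)$ for $|j|\ge p$, then
\begin{equation}\label{block}
H(\alpha)=\lim_{m\to\infty}\lim_{k\to\infty}\frac1{km}S\Big(\bigvee_{j=0}^{k-1}\alpha^{jm}(N_{m-p})\Big).
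\end{equation}

All three examples come from one construction. Let $Y$ be a finite set and $\nu$ a translation invariant probability measure on the space $Y^{\Z^2}$ of sceneries. Write $y^v(u)=y(u+v)$. Let $w=(w_i)_{i\in\Z}$ be independent steps, equal to $(1,0)$ or $(0,1)$ with probability $\frac12$, and define a path by $s_0=0$ and $s_{i+1}=s_i+w_i$. Let $(X,\mu)$ be the product probability space of pairs $(w,y)$, and
$$
T(w,y)=\big((w_{i+1})_i,\;y^{w_0}\big).
$$
Declare $(w,y)$ equivalent to $(w',y^v)$ if $w'$ is a finite permutation of $w$ and $v=\sum_{i<0}(w'_i-w_i)$. This relation is $T$-invariant. It is generated by the measure preserving involutions $r_i$ which exchange $w_{i-1}$ and $w_i$. For $i\ne0$ the map $r_i$ fixes $y$, while $r_0$ translates it by $w_0-w_{-1}$. In all cases $r_i$ preserves the colours $y(s_j)$, $j\ne i$.

Let $M\supset L^\infty(X)$ be the von Neumann algebra of this equivalence relation \cite{FM}, with its trace $\tau$, and let $u_i\in M$ be the unitary defined by $r_i$. The map $T$ induces a trace preserving automorphism $\alpha$ with $\alpha(f)=f\circ T$ and $\alpha(u_i)=u_{i+1}$. Let $B_n$ be the algebra generated by $u_1,\dots,u_{n-1}$ and the functions of
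$$
w_0,\dots,w_{n-1},\quad y(s_0),\dots,y(s_n).
$$
Then $\alpha^j(B_n)$ commutes with $B_n$ for $|j|\ge n$. Put $N=B_2$, so that $N_n=B_{n+1}$.

The $u_i$ and the functions of the $w_i$ in this list generate a direct sum of matrix algebras, one for each endpoint $s_n=(k,l)$. Their matrix units are indexed by pairs of paths from $0$ to $(k,l)$, and they commute with all functions of $y$. Every point of the rectangle
$$
R(k,l)=\{0,\dots,k\}\times\{0,\dots,l\}
$$
lies on such a path. Hence the summand of $B_n$ with endpoint $(k,l)$ is the tensor product of the matrix algebra with the functions of $y|_{R(k,l)}$. So $B_n$ is finite dimensional, and fixing the first $n$ steps and the pattern on $R(s_n)$ gives a partition of unity into minimal projections. Thus
\begin{equation}\label{info}
I(B_n)=n\log2+I_\nu(s_n),\qquad I_\nu(s)=-\log\nu\{y':y'=y\hbox{ on }R(s)\}.
\end{equation}
This is the source of the examples: $B_n$ sees the scenery on the whole rectangle, while $T$ sees it only near one path.

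Let $A$ be the norm closure of ${\cal A}=\cup_n\alpha^{-n}(B_{2n})$. Then $(A,\tau,\alpha)$ is asymptotically abelian with locality, and $N$ is a local generator with $p=2$. The rectangles with corners $s_{-n}$ and $s_n$ almost surely exhaust $\Z^2$. So $A''$ contains $L^\infty(X)$, and hence $A''=M$.

\begin{lemma}\label{rw}
{\rm(i)} $H(\alpha)$ equals the classical entropy $h_\mu(T)$.

{\rm(ii)} If $\nu$ is ergodic under translation by $(1,-1)$, then $M$ is a factor and $\tau$ is ergodic.
\end{lemma}

\noindent{\it Proof.} (i) Restriction to $L^\infty(X)$ gives $H(\alpha)\ge h_\mu(T)$. The algebra $N_{m-2}=B_{m-1}$ has a masa in $L^\infty(X)$. As the algebras $\alpha^{jm}(B_{m-1})$ commute, the corresponding translates of this masa generate a masa in their join. So the inner limit in \eqref{block} is at most $\frac1mh_\mu(T^m)=h_\mu(T)$.

(ii) The centre of $M$ consists of the functions on $X$ invariant under all $r_i$. By the Hewitt--Savage law, applied to $(w_i)_{i\ge0}$ and to $(w_i)_{i<0}$, such a function depends only on $y$. Invariance under $r_0$ makes it invariant under translation by $(1,-1)$, hence constant. Now for $a\in A$ every weak cluster point of $\alpha^j(a)$, $j\to\infty$, is central and so equals $\tau(a)$. Thus $\alpha$ is mixing on $M$, and $\tau$ is ergodic.
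\qed

\noindent{\it Proof of Theorem~\ref{ex}.} (i) Take $y(a,b)=\omega_{a-b}$, where the $\omega_j$ are independent fair bits. Translation by $(1,-1)$ shifts $\omega$ by two places, so it is ergodic. The map $T$ is the $T,T^{-1}$ transformation. Its entropy is $\log2$, since during $n$ steps a fixed window around the walker meets on average only $O(\sqrt n)$ bits. On the other hand, $R(k,l)$ carries exactly $k+l+1$ bits. So all minimal projections of $B_n$ have trace $2^{-2n-1}$, and $\rank B_n=2^{2n+1}$.

\smallskip

For the other two parts take $Y=\{0,1,2\}$ and a nondecreasing sequence of integers $1\le d_j\le2^j$, $j\ge0$. Choose de Bruijn sequences $\kappa_j\colon\Z/3^{d_j}\Z\to Y$, so that each word of length $d_j$ occurs exactly once in a period of $\kappa_j$. Let $x$ and $x'$ be independent Haar distributed $2$-adic and $3$-adic integers. Define the level of the row $b\in\Z$ to be the $2$-adic valuation of $x+b$, and put
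$$
y(a,b)=\kappa_j(x'+a\bmod3^{d_j})\quad\hbox{if the row $b$ has level }j .
$$
The law $\nu$ of $y$ is translation invariant. Translation by $(1,-1)$ is a factor of the ergodic rotation $(x,x')\mapsto(x-1,x'+1)$. The map $T$ is a factor of an inverse limit of finite extensions of the $2$-shift, and has the $2$-shift as a factor, so $h_\mu(T)=\log2$. We make two observations.

\smallskip

(a) For $t\ge1$, the pattern on $R(k,l)$ is determined by $x\bmod2^t$, by $x'\bmod3^{d_{t-1}}$, and by the contents of its rows of level $\ge t$. The rows of level $\ge t$ form one residue class modulo $2^t$, which is uniformly distributed.

(b) Let $d\le k+1$. Let $E$ be an event depending only on $x$, on which $R(k,l)$ has a row of some level $j$ with $d_j\ge d$. Given $x\in E$, the first $d$ letters of that row are uniformly distributed. At most $e^u$ patterns have $I_\nu(k,l)\le u$. Hence
$$
{\rm Prob}\big(E\cap\{I_\nu(k,l)\le u\}\big)\le e^u3^{-d}.
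$$

We also use the obvious fact that if at most $K$ patterns occur on an event, then the part of this event where $I_\nu>\log K+u$ has probability at most $e^{-u}$.

Taking $2^{t-1}\le n<2^t$ in (a), we see that at most $2n\cdot3^{2n+1}$ patterns occur on $R(n,n)$. So $\log\rank N_n=O(n)$.

\smallskip

(ii) Let $d_j=2^{i^2}$ for $i^2\le j<(i+1)^2$. First take $n=i2^{i^2}$ and $t=(i+1)^2$. With probability tending to $1$, the rectangle $R(n,n)$ has no row of level $\ge t$. On this event only $2^t3^{d_{t-1}}=e^{o(n)}$ patterns occur. Since $I_\nu(s_n)\le I_\nu(n,n)$, we get $I_\nu(s_n)/n\to0$ in probability.

Next take $t=i^2$ and $n=2^t$, so that $d_t=n$ and $d_{t-1}=o(n)$. By the law of large numbers we may condition on $s_n=(k,l)$ with $k,l=n/2+o(n)$. The event $E$ that $R(k,l)$ has a row of level $\ge t$ has probability $(l+1)/n\to\frac12$, and there is at most one such row. By (a), $e^{o(n)}$ patterns occur outside $E$, and at most $3^{k+1}e^{o(n)}$ occur on $E$. Combining this with (b) for $d=k+1$, we find that $I_\nu(s_n)/n-\frac12(\log3)1_E\to0$ in probability. Now apply \eqref{info}.

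\smallskip

(iii) Let $d_0=1$, and $d_j=2^{i^2-\lceil\log_2i\rceil}$ for $i^2\le j<(i+1)^2$, $i\ge1$. Then $d_j=o(2^j)$. Fix $r$, and let $2^{t-1}\le n<2^t$. Outside an event of probability at most $2^{-r}$, all rows of $R(n,n)$ have level $<t+r$. By (a) only $e^{o(n)}$ patterns then occur. So $I(N_n)/n\to\log2$ in probability, and $N$ is a mean generator by Theorem~\ref{main}(iii).

Now write $d=d_{i^2}$, and let $E_i$ be the event that the residue of $-x$ modulo $2^{i^2}$ lies in $[0,d)$. It says that the $\lceil\log_2i\rceil$ binary digits of $-x$ just below position $i^2$ vanish. These blocks of digits are disjoint, so the $E_i$ are independent, and $E_i$ has probability at least $1/(2i)$. Almost surely, therefore, infinitely many $E_i$ occur.

On $E_i$ the rectangle $R(d,d)$ has a row of level $\ge i^2$. By (b), the event $E_i\cap\{I_\nu(d,d)\le d\}$ has probability at most $(e/3)^d$, which is summable over $i$. Also, almost surely $R(s_{3d})\supset R(d,d)$ for all large $i$. Thus almost surely $I(B_{3d})\ge3d\log2+d$ for infinitely many $i$.
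\qed

The failure in these examples disappears when a vanishing proportion of the generators is omitted. This is true in general, and gives a form of the McMillan theorem for local systems which needs no mean generator hypothesis.

\begin{proposition}
Let $(A,\tau,\alpha)$ be asymptotically abelian with locality, $\tau$ an ergodic trace, $H(\alpha)<\infty$, and $N$ a local generator. There are sets $K_n\subset\{0,\dots,n-1\}$ with $|K_n|/n\to1$ such that the conclusions of Theorem~\ref{main}{\rm(ii)} hold for $M_n=\vee_{i\in K_n}\alpha^i(N)$.
\end{proposition}

\noindent{\it Proof.} Let $p$ be as in \eqref{block}. Let $K_n$ consist of those $0\le i<m[n/m]$ whose residue modulo $m$ is less than $m-p$, where $m=m(n)\to\infty$. If $m(n)$ grows slowly enough, then $|K_n|/n\to1$, and $S(M_n)/n\to H(\alpha)$ by \eqref{block}. For each finite $K\subset\Z$, most $i\in F_n$ satisfy $i+K\subset K_n$. So $\{M_n\}_n$ is generating, and hence is a mean generator.
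\qed

\begin{thebibliography}{CGFS}

\bibitem[A]{A} H. Araki, Relative entropy for states of von Neumann algebras II, Publ. RIMS Kyoto Univ. 13 (1977), 173--192.

\bibitem[BKSS]{BKSS} I. Bjelakovi\'c, T. Kr\"uger, R. Siegmund-Schultze, A. Szko{\l}a, The Shannon-McMillan theorem for ergodic quantum lattice systems, Invent. Math. 155 (2004), 203--222.

\bibitem[CGFS]{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer, Some intersection theorems for ordered sets and graphs, J. Combin. Theory Ser. A 43 (1986), 23--37.

\bibitem[CNT]{CNT} A. Connes, H. Narnhofer, W. Thirring, Dynamical entropy of C$^*$-algebras and von Neumann algebras, Commun. Math. Phys. 112 (1987), 691--719.

\bibitem[CS]{CS} A. Connes, E. St{\o}rmer, Entropy for automorphisms of II$_1$ von Neumann algebras, Acta Math. 134 (1975), 289--306.

\bibitem[FM]{FM} J. Feldman, C. C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras II, Trans. Amer. Math. Soc. 234 (1977), 325--359.

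\bibitem[GS]{GS} V. Ya. Golodets, E. St{\o}rmer, Generators and comparison of entropies of automorphisms of finite von Neumann algebras, J. Funct. Anal. 164 (1999), 110--133.

\bibitem[Ka]{Ka} S. Kalikow, $T,T^{-1}$ transformation is not loosely Bernoulli, Ann. of Math. 115 (1982), 393--409.

\bibitem[K]{K} J. C. Kieffer, A generalized Shannon-McMillan theorem for the action of an amenable group on a probability space, Ann. Probab. 3 (1975), 1031--1037.

\bibitem[Ko]{Ko} H. Kosaki, Relative entropy of states: a variational expression, J. Operator Theory 16 (1986), 335--348.

\bibitem[LR]{LR} E. H. Lieb, M. B. Ruskai, Proof of the strong subadditivity of quantum-mechanical entropy, J. Math. Phys. 14 (1973), 1938--1941.

\bibitem[M]{M} B. McMillan, The basic theorems of information theory, Ann. Math. Statist. 24 (1953), 196--219.

\bibitem[NS]{NS} S. Neshveyev, E. St{\o}rmer, The McMillan theorem for a class of asymptotically abelian C$^*$-algebras, Ergodic Theory Dynam. Systems 22 (2002); arXiv:math/0102216.

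\bibitem[O]{O} Y. Ogata, The Shannon-McMillan theorem for AF C$^*$-systems, Lett. Math. Phys. 103 (2013); arXiv:1303.2288.

\bibitem[OW]{OW} D. Ornstein, B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, J. Analyse Math. 48 (1987), 1--141.

\bibitem[ST]{ST} J.-L. Sauvageot, J.-P. Thouvenot, Une nouvelle d\'efinition de l'entropie dynamique des syst\`emes non commutatifs, Commun. Math. Phys. 145 (1992), 411--423.

\end{thebibliography}

\end{document}
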